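\documentclass[prd,aps,floats]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\df}{\overset{\text{def}}{=}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\begin{document}
\title{\textbf{Optimal approximate quantum error correction of amplitude damping with four qubits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how well four qubits can protect one logical qubit against weak amplitude damping. The largest entanglement fidelity, over all encoding and recovery channels, is $1-\gamma^{2}-\gamma^{3}/2+o(\gamma^{3})$, where $\gamma$ is the damping probability. An explicit scheme with $\gamma$-independent codewords attains this value. For small $\gamma$ it outperforms the numerically optimized code of Mao, Xu and Jiang, whichever recovery is used with that code. The upper bound rests on a complete classification of the four-qubit codes that correct a single damping error. They form two continuous families.
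\end{abstract}

\maketitle

\section{Introduction}

Energy relaxation is among the main causes of decoherence in present-day qubits. Quantum error correcting codes counter it by spreading one logical qubit over several physical ones \cite{shor,steane}. Five qubits are needed to correct an arbitrary single-qubit error exactly \cite{kl}. Fewer may suffice when the noise is known and a small residual error is accepted. The standard example is the amplitude damping (AD) channel, with Kraus operators
\begin{equation}
A_{0}\df\ket{0}\bra{0}+\sqrt{1-\gamma}\ket{1}\bra{1},\qquad A_{1}\df\sqrt{\gamma}\ket{0}\bra{1}.
\end{equation}
Leung \textit{et al}. \cite{leung} showed that the four-qubit code spanned by $\ket{0000}+\ket{1111}$ and $\ket{0011}+\ket{1100}$ removes the effect of this noise to first order in $\gamma$. Four-qubit schemes have since been compared through the coefficient $c$ in the expansion $\cF\approx1-c\gamma^{2}$ of the entanglement fidelity \cite{schumacher}.

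Cafaro and van Loock \cite{cvl} obtained $c=2$, $7/4$ and $3/2$ analytically for three recoveries of the Leung \textit{et al}. code, the last two based on \cite{fsw2}. They also showed that exactly three of the $28$ pairs of self-complementary four-qubit codewords correct one damping error. For the same code, semidefinite programming gives $c\approx1.25$ \cite{fsw1}, and an explicit recovery with $c=5/4$ is derived in \cite{zhou}.

One can do better by changing the encoding, as iterative optimization revealed \cite{rw}. The best explicit code that we know of is due to Mao, Xu and Jiang \cite{mao},
\begin{equation}
\ket{0_{L}}\df\sqrt{1-\frac{1}{2(1-\gamma)^{2}}}\ket{0000}+\frac{\ket{1111}}{\sqrt{2}(1-\gamma)},\qquad
\ket{1_{L}}\df\frac{\ket{0011}+\ket{0101}-\ket{1010}+\ket{1100}}{2}.\label{mao}
\end{equation}
They report $c=1.85$ for an analytical recovery and $c\approx1.09$ for a numerically optimized one. A curve fit for the same code in \cite{bm} gives $c\approx1.05$. Other $\gamma$-dependent codes have been found by machine learning \cite{liu}. Such searches do not certify optimality, and the semidefinite upper bounds of \cite{berta} leave a gap. To our knowledge, neither the smallest possible $c$ nor the set of codes with a finite $c$ has been determined.

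In this article, we settle both questions. Let $\cF_{\max}(\gamma)$ be the largest entanglement fidelity for one qubit sent through four independent AD channels. The maximum runs over all trace preserving encodings and recoveries, and both may depend on $\gamma$. We prove that, as $\gamma\rightarrow0$,
\begin{equation}
\cF_{\max}(\gamma)=1-\gamma^{2}-\frac{1}{2}\gamma^{3}+o(\gamma^{3}).\label{main}
\end{equation}
This value is attained by the code (\ref{mao}) frozen at $\gamma=0$. The dependence on $\gamma$ in (\ref{mao}) is harmful, since with its best recovery that code reaches only
\begin{equation}
\cF_{\text{MXJ}}(\gamma)=1-\gamma^{2}-\gamma^{3}+o(\gamma^{3}).\label{maoF}
\end{equation}

The article is organized as follows. In Section II, we reduce the approximate problem to one about exact correction of single damping errors. In Section III, we list all codes with this property, compare them, construct the recovery, and derive Eqs. (\ref{main}) and (\ref{maoF}). Section IV contains our final remarks. The longer proofs are in three appendices.

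\section{From exact to approximate correction of damping errors}

\subsection{Exact correction of single damping errors}

Let $\cH\df(\mathbb{C}^{2})^{\otimes4}$, and let $a_{i}$ denote $a\df\ket{0}\bra{1}$ acting on qubit $i$. We put $a_{0}\df I$, $N\df\sum_{i=1}^{4}a_{i}^{\dagger}a_{i}$, and $a_{S}\df\prod_{i\in S}a_{i}$ for $S\subseteq\{1,2,3,4\}$. A recovery, decoding included, is a channel from $\cH$ to $\mathbb{C}^{2}$. It needs at most $32$ Kraus operators $R_{k}$, and we describe it by the isometry $T\df\sum_{k}R_{k}\otimes\ket{k}$ from $\cH$ to $\mathbb{C}^{2}\otimes\mathbb{C}^{32}$.

For an operator $M$ defined on $\mathbb{C}^{2}$, let $\Vert M\Vert^{2}\df\frac{1}{2}\Tr M^{\dagger}M$. Norms of vectors are written $|\cdot|$. The traceless part of a $2\times2$ matrix $M$ is denoted by $M^{\circ}$. For $M=\sum_{k}M_{k}\otimes\ket{k}$ we set $M^{\circ}\df\sum_{k}M_{k}^{\circ}\otimes\ket{k}$, so that $M=I\otimes\xi+M^{\circ}$ for some vector $\xi$. For every orthonormal basis $x,y$ of $\mathbb{C}^{2}$, it follows that
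\begin{equation}
\big||Mx|-|My|\big|\leq|M^{\circ}x|+|M^{\circ}y|\leq2\Vert M^{\circ}\Vert.\label{imb}
\end{equation}

Given $U:\mathbb{C}^{2}\rightarrow\cH$ with $\Vert U\Vert=1$, we define the loss due to $w$ damping events as
\begin{equation}
\ell_{w}(U,T)\df\sum_{|S|=w}\Vert(Ta_{S}U)^{\circ}\Vert^{2}.
\end{equation}
The sum is unchanged if the operators $a_{S}$ in it are mixed by a unitary matrix. If $\ell_{0}=\ell_{1}=0$, then $U$ is an isometry and
\begin{equation}
(U^{\dagger}a_{k}^{\dagger}a_{l}U)^{\circ}=0,\qquad k,l\in\{0,\dots,4\}.\label{KL}
\end{equation}
These are the Knill-Laflamme conditions for the errors $a_{0},\dots,a_{4}$. Conversely, they guarantee that some $T$ has $\ell_{0}=\ell_{1}=0$ \cite{kl}. We then call the range $\cC$ of $U$ a \emph{good code}. Two codes are \emph{equivalent} if they differ by a permutation of the qubits and by local phases, that is, diagonal single-qubit unitaries. These operations and changes of the logical basis can be absorbed in $T$ without altering any $\ell_{w}$.

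Suppose that $U_{0},U_{1},\dots$ are isometries from $\mathbb{C}^{2}$ to $\cH$ with orthogonal ranges and with $(TU_{k})^{\circ}=0$. Let $\Pi$ project onto the orthogonal complement of their ranges. Then $TU_{k}=I\otimes e_{k}$ with orthonormal $e_{k}$, and the range of $T\Pi$ is orthogonal to each $\mathbb{C}^{2}\otimes e_{k}$. Hence, for every $B:\mathbb{C}^{2}\rightarrow\cH$,
\begin{equation}
\Vert(TB)^{\circ}\Vert^{2}=\sum_{k}\Vert(U_{k}^{\dagger}B)^{\circ}\Vert^{2}+\Vert(T\Pi B)^{\circ}\Vert^{2}.\label{split}
\end{equation}
For a good code, Eq. (\ref{KL}) lets us choose such $U_{k}$ as a basis of $\Span\{a_{0}U,\dots,a_{4}U\}$. The smallest double-damping loss of the code is therefore
\begin{equation}
\cL(\cC)\df\min_{T:\,\ell_{0}=\ell_{1}=0}\ell_{2}
=\sum_{|S|=2}\sum_{k}\Vert(U_{k}^{\dagger}a_{S}U)^{\circ}\Vert^{2}+\min_{T'}\sum_{|S|=2}\Vert(T'\Pi a_{S}U)^{\circ}\Vert^{2},\label{L}
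\end{equation}
where $T'$ describes an arbitrary channel from the range of $\Pi$ to $\mathbb{C}^{2}$.

\subsection{Approximate correction of the full channel}

Let $\eta\df1-\gamma$ and $\kappa\df\gamma/\eta$. The enlarged Kraus operators of the noise are $A_{S}=\kappa^{|S|/2}a_{S}\,\eta^{N/2}$. For an encoding with Kraus operators $V_{\alpha}$, the entanglement fidelity is $\cF=\frac{1}{4}\sum_{k,S,\alpha}|\Tr R_{k}A_{S}V_{\alpha}|^{2}$. By trace preservation,
\begin{equation}
1-\cF=\sum_{\alpha,S}\Vert(TA_{S}V_{\alpha})^{\circ}\Vert^{2},\qquad\sum_{\alpha}\Vert V_{\alpha}\Vert^{2}=1.\label{infid}
\end{equation}
Thus some $V=V_{\alpha}/\Vert V_{\alpha}\Vert$ satisfies $\sum_{S}\Vert(TA_{S}V)^{\circ}\Vert^{2}\leq1-\cF$. With $U\df\eta^{N/2}V/\Vert\eta^{N/2}V\Vert$, we obtain
\begin{equation}
1-\cF\geq\frac{\ell_{0}+\kappa\ell_{1}+\kappa^{2}\ell_{2}+\kappa^{3}\ell_{3}}{\Vert(1+\kappa)^{N/2}U\Vert^{2}}.\label{master}
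\end{equation}
The pairs $(U,T)$ form a compact set. Any sequence of schemes with $\gamma\rightarrow0$ and $1-\cF\leq c\gamma^{2}+o(\gamma^{2})$ therefore has a limit point $(U,T)$. By Eq. (\ref{master}), every such point has $\ell_{0}=\ell_{1}=0$ and $\ell_{2}\leq c$. In particular, it defines a good code with $\cL(\cC)\leq c$.

\section{From good codes to the optimal scheme}

We write $\Phi_{\pm}\df(\ket{00}\pm\ket{11})/\sqrt{2}$ and $\Psi_{\pm}\df(\ket{01}\pm\ket{10})/\sqrt{2}$. We also use
\begin{equation}
g_{0}\df\frac{\ket{0000}+\ket{1111}}{\sqrt{2}},\quad g_{1}\df\frac{\ket{1100}+\ket{0011}}{\sqrt{2}},\quad g_{2}\df\frac{\ket{1010}+\ket{0101}}{\sqrt{2}},\quad g_{3}\df\frac{\ket{1001}+\ket{0110}}{\sqrt{2}},
\end{equation}
and $g_{-}\df(\ket{0000}-\ket{1111})/\sqrt{2}$.

\subsection{All good four-qubit codes}

In Appendix A we prove that \emph{a two-dimensional subspace of $\cH$ is a good code if and only if it is equivalent to a member of one of the following two families.}

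\begin{itemize}
\item \emph{Family I.} The codewords are
\begin{equation}
\ket{0_{L}}\df(e^{i\theta Y/2})^{\otimes4}g_{-},\qquad\ket{1_{L}}\df(e^{i\theta Y/2})^{\otimes4}(c_{1}g_{1}+c_{2}g_{2}+c_{3}g_{3}),\label{famI}
\end{equation}
where $0\leq\theta\leq\arcsin\sqrt{2/3}$ and the unit vector $(c_{1},c_{2},c_{3})\in\mathbb{C}^{3}$ satisfies
\begin{equation}
2\re(\bar{c}_{p}c_{q})=k\left(|c_{p}|^{2}+|c_{q}|^{2}\right)\quad(p\neq q),\qquad k\df\frac{2\sin^{2}\theta}{2-\sin^{2}\theta}.\label{ck}
\end{equation}

\item \emph{Family II.} For real $\tau$, the codewords are
\begin{equation}
\ket{0_{L}}\df\Phi_{+}\otimes\psi_{+},\qquad\ket{1_{L}}\df\Phi_{-}\otimes\psi_{-},\qquad\psi_{\pm}\df\frac{\cos\tau\,\Phi_{+}+\sin\tau\,\Psi_{-}\pm i\Phi_{-}}{\sqrt{2}}.\label{famII}
\end{equation}
\end{itemize}

At $\theta=0$, the three numbers $c_{p}$ are pairwise orthogonal in the complex plane, so one of them vanishes. The code is then equivalent to
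\begin{equation}
\cC_{\varphi}\df\Span\{g_{0},\ \cos\varphi\,g_{1}+i\sin\varphi\,g_{2}\},\qquad0\leq\varphi\leq\pi/2.
\end{equation}
The three self-complementary codes of \cite{cvl} are all equivalent to $\cC_{0}$. At the other end of Family I, where $k=1$ and $c_{1}=c_{2}=c_{3}$, lies a rotated copy of the permutation-invariant deletion code of \cite{hn}. Family II joins the Leung \textit{et al}. code ($\tau=0$) to the $\gamma=0$ limit of the pair-complementary code of \cite{liu} ($\tau=\pi/2$).

\subsection{The double-damping loss}

Let $\chi\df(g_{1}+ig_{2})/\sqrt{2}$ and $\bar{\chi}\df(g_{1}-ig_{2})/\sqrt{2}$. Consider the code $\cC_{\ast}\df\cC_{\pi/4}$, with encoding $U_{\ast}\df\ket{g_{0}}\bra{0}+\ket{\chi}\bra{1}$. The phases $\operatorname{diag}(1,i)$ on qubit $1$ and $\operatorname{diag}(1,-i)$ on qubit $2$ fix $\ket{0000}$ and $\ket{1111}$, and they turn $\chi$ into the second codeword in Eq. (\ref{mao}).

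Complete $\chi,\bar{\chi}$ to an orthonormal basis of the two-excitation subspace with
\begin{equation}
y_{1}\df\frac{\ket{1100}-\ket{0011}}{\sqrt{2}},\quad y_{2}\df\frac{\ket{1010}-\ket{0101}}{\sqrt{2}},\quad y_{3}\df\ket{1001},\quad y_{4}\df\ket{0110}.
\end{equation}
For each vector $y$ of this basis, let $E_{y}$ be the combination of the $a_{S}$ with $|S|=2$ such that $E_{y}\ket{1111}=y$. This is a unitary mixing of the six errors, and $E_{y}\chi=\langle\bar{\chi}|y\rangle\ket{0000}$. Hence
\begin{equation}
E_{\chi}U_{\ast}=\frac{\ket{\chi}\bra{0}}{\sqrt{2}},\qquad
E_{\bar{\chi}}U_{\ast}=\frac{\ket{g_{0}}\bra{1}}{\sqrt{2}}+\frac{\ket{\bar{\chi}}\bra{0}+\ket{g_{-}}\bra{1}}{\sqrt{2}},\qquad
E_{y_{j}}U_{\ast}=\frac{\ket{y_{j}}\bra{0}}{\sqrt{2}}.\label{Ey}
\end{equation}
Apply Eq. (\ref{split}) with the single isometry $U_{\ast}$. The first two errors lose $1/4$ each inside the code. By Eq. (\ref{imb}), the other four lose at least $1/8$ each. Therefore,
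\begin{equation}
\ell_{2}(U_{\ast},T)\geq1\quad\text{whenever }\ell_{0}(U_{\ast},T)=0.\label{star}
\end{equation}
Equality holds exactly when
\begin{equation}
T\bar{\chi}=\ket{0}\otimes e,\qquad Tg_{-}=\ket{1}\otimes e,\qquad Ty_{j}=\ket{0}\otimes e_{j}',\label{unique}
\end{equation}
for some vectors $e,e_{j}'$, which are necessarily orthonormal. Single damping errors produce states with an odd number of excitations, so Eq. (\ref{unique}) is compatible with $\ell_{1}=0$. Thus $\cL(\cC_{\ast})=1$.

For the other good codes, we show in Appendix B that
\begin{equation}
\cL(\cC_{\varphi})\geq1+\frac{(\cos\varphi-\sin\varphi)^{2}}{4},\qquad\cL\geq1+\frac{\sin^{2}\theta}{24}\ \text{ in Family I},\qquad\cL>1\ \text{ in Family II}.\label{bounds}
\end{equation}
At $\varphi=0$, the first bound gives the value $5/4$ of \cite{fsw1,zhou}. We conclude that \emph{every good code has $\cL\geq1$, with equality only for codes equivalent to $\cC_{\ast}$.}

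\subsection{An explicit recovery operation}

To treat $\cC_{\ast}$ and the code (\ref{mao}) together, we take
\begin{equation}
\ket{0_{L}}\df b_{0}\ket{0000}+b\ket{1111},\qquad\ket{1_{L}}\df\chi,\qquad b_{0},b>0,\quad b_{0}^{2}+b^{2}=1.\label{bfam}
\end{equation}
Let $n\df(b_{0}^{2}+b^{2}\eta^{4})^{1/2}$, $v_{0}\df(b_{0}\ket{0000}+b\eta^{2}\ket{1111})/n$ and $v_{1}\df(b\eta^{2}\ket{0000}-b_{0}\ket{1111})/n$. For $j=1,\dots,4$, the recovery operators are
\begin{equation}
R_{0}\df\ket{0}\bra{v_{0}}+\ket{1}\bra{\chi},\quad R_{j}\df\sqrt{2}\,U_{\ast}^{\dagger}a_{j}^{\dagger},\quad R_{5}\df\ket{0}\bra{\bar{\chi}}+\ket{1}\bra{v_{1}},\quad R_{5+j}\df\ket{0}\bra{y_{j}}.\label{rec}
\end{equation}
Their sixteen nonzero rows are orthonormal, so the recovery is trace preserving. The choice of $v_{0}$ follows \cite{leung,cvl}. The operator $R_{5}$ reverses coherently the part of $E_{\bar{\chi}}$ that leaves the code. An operator of this form appears in the numerical recovery of \cite{mao}, though not in the analytical one.

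Summing the nonzero traces gives
\begin{equation}
\cF=\frac{(n+\eta)^{2}}{4}+\gamma\eta\left(b\eta+\frac{1}{\sqrt{2}}\right)^{2}+\frac{\gamma^{2}b^{2}\eta^{2}}{4}\left(1+\frac{\eta}{n}\right)^{2}+\gamma^{2}b^{2}\eta^{2}+\frac{\gamma^{4}b^{2}b_{0}^{2}}{4n^{2}}.\label{exact}
\end{equation}
Now let $b^{2}=\frac{1}{2}+\beta\gamma+O(\gamma^{2})$, so that $n=\eta+O(\gamma^{2})$. The expansion is easiest from Eq. (\ref{infid}), where one, two and three damping events contribute the three terms of
\begin{equation}
1-\cF=\gamma\eta\left(b\eta-\frac{1}{\sqrt{2}}\right)^{2}+\gamma^{2}\left(\frac{b_{0}^{2}}{2n^{2}}+\frac{3b^{2}\eta^{2}}{2}\right)+2\gamma^{3}\eta b^{2}+O(\gamma^{4}).
\end{equation}
Up to $O(\gamma^{4})$, these terms equal $\frac{1}{2}(\beta-1)^{2}\gamma^{3}$, $\gamma^{2}+(\beta-1)\gamma^{3}$ and $\gamma^{3}$. That is,
\begin{equation}
\cF=1-\gamma^{2}-\frac{1+\beta^{2}}{2}\gamma^{3}+O(\gamma^{4}).\label{achieve}
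\end{equation}
The code $\cC_{\ast}$ has $\beta=0$ and the code (\ref{mao}) has $\beta=1$. The fidelities in Eqs. (\ref{main}) and (\ref{maoF}) are thus attainable. The choice $\beta=1$ removes the loss from single damping events, but it adds twice as much to the loss from double ones.

\subsection{Optimality through third order}

Take any sequence of schemes with $\gamma\rightarrow0$ and $1-\cF\leq\gamma^{2}+O(\gamma^{3})$. By Eq. (\ref{achieve}), optimal schemes have this property. By Sections II B and III B, we may pass to a subsequence, apply an equivalence and change the logical basis so that $(U,T)\rightarrow(U_{\ast},T_{\ast})$, with $\ell_{0}=\ell_{1}=0$ and $\ell_{2}=1$ at the limit. In Appendix C we prove that, along any such sequence,
\begin{equation}
\ell_{2}\geq1-\left(\sqrt{2}+o(1)\right)\sqrt{\ell_{1}}-O\left(\sqrt{\ell_{0}}\right).\label{local}
\end{equation}

Each triple damping error annihilates $\chi$ and sends $g_{0}$ to a one-excitation vector of norm $1/\sqrt{2}$. This vector lies in the span of the $a_{j}\chi$, so $T_{\ast}$ decodes it as $\ket{1}$. Hence $\ell_{3}\rightarrow4\cdot\frac{1}{4}=1$. Completing the squares in $\sqrt{\ell_{0}}$ and $\sqrt{\ell_{1}}$, we find
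\begin{equation}
\ell_{0}+\kappa\ell_{1}+\kappa^{2}\ell_{2}+\kappa^{3}\ell_{3}\geq\kappa^{2}-\frac{1}{2}\kappa^{3}+\kappa^{3}-o(\kappa^{3}).\label{squares}
\end{equation}
The mean of $N$ on $\cC_{\ast}$ is $2$, so the denominator in Eq. (\ref{master}) is $1+2\kappa+o(\kappa)$. Since $\kappa^{2}/(1+2\kappa)=\gamma^{2}+O(\gamma^{4})$, we obtain $1-\cF\geq\gamma^{2}+\gamma^{3}/2-o(\gamma^{3})$. The initial sequence was arbitrary, so Eq. (\ref{main}) follows.

For the code (\ref{mao}), the range of $U$ is, up to local phases, within $O(\gamma^{2})$ of $\cC_{\ast}$. Appendix C then gives the stronger bound
\begin{equation}
\ell_{2}\geq1-O(\gamma^{2})-o\left(\sqrt{\ell_{1}}\right)-O\left(\sqrt{\ell_{0}}\right).\label{localmao}
\end{equation}
The term $-\kappa^{3}/2$ drops out of Eq. (\ref{squares}), and Eq. (\ref{maoF}) follows.

\section{Final remarks}

We have optimized the encoding and the recovery together for one qubit stored in four weakly damped qubits. All derivations are analytical. The findings are the following.

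\begin{enumerate}
\item The optimal entanglement fidelity is $1-\gamma^{2}-\gamma^{3}/2+o(\gamma^{3})$. The upper bound covers $\gamma$-dependent and non-isometric encodings.

\item The fixed code $\cC_{\ast}$ with the recovery (\ref{rec}) attains this value. Its coefficient $c=1$ improves on the analytical values $3/2$ of \cite{cvl} and $5/4$ of \cite{zhou}. Up to equivalence, no other good code reaches $c=1$.

\item The code of \cite{mao}, whose $\gamma=0$ limit is $\cC_{\ast}$, also has $c=1$. The values $1.09$ and $1.05$ reported for it are numerical estimates at finite $\gamma$. This code falls short of the optimum by $\gamma^{3}/2+o(\gamma^{3})$.

\item Eqs. (\ref{famI})--(\ref{famII}) list all four-qubit codes that encode one qubit and correct one damping error. This extends the enumeration in \cite{cvl} from pairs of self-complementary codewords to arbitrary subspaces.
\end{enumerate}

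Our optimality statements concern the limit of weak damping and trace preserving operations. We have not determined the optimum at a fixed $\gamma$, nor the optimum of the worst-case fidelity. The classification should help with the latter question, since a worst-case infidelity of order $\gamma^{2}$ also forces the limiting code to be good.

\appendix

\section{Classification of the good codes}

\subsection{Part 1: Reduction to the $[[4,2,2]]$ code}

Let $\cQ\df\Span\{g_{0},g_{1},g_{2},g_{3}\}$ be the $[[4,2,2]]$ code, stabilized by $X^{\otimes4}$ and $Z^{\otimes4}$. We first show that local unitaries map any good code $\cC$ into $\cQ$. For pure codes of distance two this is due to Tan \cite{tan}, who extended a theorem of Rains \cite{rains2}. Purity follows from Rains' shadow method \cite{rains1}. We include a short proof of both steps.

Let $P=\frac{1}{16}\sum_{E}p_{E}E$ be the Pauli expansion of the projector onto $\cC$. Let $s_{w}$ be the sum of $p_{E}^{2}$ over the Pauli operators of weight $w$. Let $\Theta$ be complex conjugation followed by $Y^{\otimes4}$. The projector $\tilde{P}$ onto $\Theta\cC$ has coefficients $(-1)^{w}p_{E}$. If $F$ runs over the twelve Pauli operators of weight one and $E$ has weight $w$, then $\sum_{F}FEF=(12-4w)E$. Hence
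\begin{equation}
\sum_{F}\Tr(PFPF)-\sum_{F}\Tr(PF\tilde{P}F)=\frac{1}{8}\sum_{w\text{ odd}}(12-4w)s_{w}=s_{1}.
\end{equation}
The operators $I$, $a$, $a^{\dagger}$ and $a^{\dagger}a$ span all $2\times2$ matrices, so Eq. (\ref{KL}) gives $PFP=\frac{1}{2}p_{F}P$. The first sum thus equals $s_{1}/2$, while each term of the second is nonnegative. It follows that $PFP=0$ and $PF\tilde{P}=0$. Every $F$ therefore has vanishing matrix elements on $\cC+\Theta\cC$.

Write vectors as $4\times4$ matrices, using the magic basis of Bell states \cite{hw} on qubits $12$ and on qubits $34$. In this basis, $\Theta$ is entrywise conjugation and $SU(2)\times SU(2)$ acts on each pair as $SO(4)$. The operators $iF$ on a pair span the real antisymmetric matrices. So $\cC+\Theta\cC$ is spanned by real matrices, and $MM'^{T}$ and $M^{T}M'$ are symmetric for any two of them. Equivalently, the symmetric matrices $\left(\begin{smallmatrix}0&M\\M^{T}&0\end{smallmatrix}\right)$ commute.

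Take a real common eigenvector $(x,y)$ whose eigenvalue is nonzero for some $M$. Then $x$ and $y$ are nonzero, and every $M$ maps $\mathbb{R}y$ into $\mathbb{R}x$ and $y^{\perp}$ into $x^{\perp}$. By induction, one element of $O(4)\times O(4)$ makes all the $M$ diagonal. After sign changes, it lies in $SO(4)\times SO(4)$. The diagonal matrices form $\cQ$, as required.

From now on we work in a frame where $\cC\subset\cQ$. The lowering operator of qubit $i$ becomes $\sum_{\mu}m_{i\mu}\sigma_{\mu}^{(i)}$, where $\mu\in\{x,y,z\}$ and
\begin{equation}
\sum_{\mu}m_{i\mu}^{2}=0,\qquad\sum_{\mu}|m_{i\mu}|^{2}=\frac{1}{2}.
\end{equation}
At most one component of $m_{i}$ vanishes. If one does, the other two have modulus $1/2$ and ratio $\pm i$. The subspace $\cC$ and the vectors $m_{i}$, up to phases, determine the original code up to equivalence. We may still apply three kinds of operations that preserve $\cQ$: permutations of the qubits, a common Clifford gate on all qubits, and Pauli strings whose four factors multiply to a multiple of $I$.

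For $p=1,2,3$, call \emph{pairing} $p$ the partition of the qubits into $\{1,p+1\}$ and its complement. Let $\{i,j\}$ be either pair of pairing $p$. The compression of $\sigma_{\mu}^{(i)}\sigma_{\nu}^{(j)}$ to $\cQ$ vanishes unless $\mu=\nu$. So $a_{i}^{\dagger}a_{j}$ compresses to $H_{p}(h^{ij})$, where
\begin{equation}
h_{\mu}^{ij}\df\bar{m}_{i\mu}m_{j\mu},\qquad H_{p}(h)\df\sum_{\mu}h_{\mu}\sigma_{\mu}^{(1)}\sigma_{\mu}^{(p+1)}\Big|_{\cQ}.
\end{equation}
Note that $h^{ij}\neq0$. With $\alpha\df h_{x}-h_{y}$, $\beta\df h_{x}+h_{y}$ and $\{p,q,r\}=\{1,2,3\}$, we have
\begin{equation}
H_{p}g_{0}=h_{z}g_{0}+\alpha g_{p},\qquad H_{p}g_{p}=h_{z}g_{p}+\alpha g_{0},\qquad H_{p}g_{q}=-h_{z}g_{q}+\beta g_{r}.\label{Hp}
\end{equation}
The single-qubit conditions in Eq. (\ref{KL}) hold on all of $\cQ$. Thus $\cC$ is good exactly when every $H_{p}(h^{ij})$ compresses to a scalar on $\cC$.

\subsection{Part 2: Unequal damping axes}

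We show that a good code belongs to Family II, or else the four $m_{i}$ can be made equal. Let $\mathcal{N}_{p}$ be the space of real $h$ for which $H_{p}(h)$ compresses to a scalar on $\cC$. It contains the real and imaginary parts of the $h^{ij}$ of pairing $p$.

Suppose first that $\dim\mathcal{N}_{p}=1$ for all $p$. Then $h^{ij}\propto h^{kl}$ for every ordering $i,j,k,l$ of the qubits. If $m_{1\mu}=0$, then $m_{k\mu}m_{l\mu}=0$ for all pairs in $\{2,3,4\}$. Hence, say, $m_{2\mu}=m_{3\mu}=0$. The relation $h^{34}\propto h^{12}$ then shows that the other two components of $m_{4}$ have ratio $\pm i$, so $m_{4\mu}=0$ too. All $m_{i}$ therefore have the same support.

On this support, dividing $h^{12}\propto h^{43}$ by $h^{13}\propto h^{42}$ shows that $(m_{2\mu}/m_{3\mu})^{2}$ does not depend on $\mu$. The same holds for every pair of qubits. Up to phases, the $m_{i}$ thus differ only by signs of components, that is, by Pauli conjugations. An allowed Pauli string makes $m_{1}=m_{2}=m_{3}$, and $h^{34}\propto h^{12}$ then gives $m_{4}\propto m_{1}$.

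Suppose next that $\dim\mathcal{N}_{p}\geq2$ for some $p$, say $p=1$. The compressions to $\cC$ of all the $H_{1}(h)$ then commute. These operators and $I$ span the projectors onto the four \emph{Bell products} $\Phi_{\pm}\otimes\Phi_{\pm}=(g_{0}\pm g_{1})/\sqrt{2}$ and $\Psi_{\pm}\otimes\Psi_{\pm}=(g_{2}\pm g_{3})/\sqrt{2}$. The compressed projectors commute and have rank at most one. So $\cC$ has an orthonormal basis whose two vectors involve disjoint sets of Bell products. There are two cases.

\emph{Case 1: $\cC$ contains a Bell product.} We may take it to be $e_{0}\df\Psi_{-}\otimes\Psi_{-}$. The other codeword is $\sum_{\mu}M_{\mu}e_{\mu}$, where $e_{\mu}\df\sigma_{\mu}^{(1)}\sigma_{\mu}^{(3)}e_{0}$. For $h=h^{12}$ and $h=h^{34}$, the condition reads
\begin{equation}
\sum_{\mu}\left(1-|M_{\mu}|^{2}\right)h_{\mu}=0.\label{c1}
\end{equation}
If $m_{1}$ were proportional to $m_{2}$, this sum would be a phase times a positive number. Thus $m_{1},m_{2}$ are linearly independent, and so are $m_{3},m_{4}$.

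For the \emph{cross pairs} $i\in\{1,2\}$, $j\in\{3,4\}$, the conditions state that $\sum_{\mu}d_{\mu}h_{\mu}^{ij}=0$ for every $d$ in the real span of
\begin{equation}
\re M,\qquad\im M,\qquad\left(\re\bar{M}_{y}M_{z},\ \re\bar{M}_{z}M_{x},\ \re\bar{M}_{x}M_{y}\right).
\end{equation}
The matrix $\operatorname{diag}(d)$ maps the plane $\Span\{m_{3},m_{4}\}$ into the line $\{m_{1},m_{2}\}^{\perp}$, so it is singular. A real vector space is not a union of three proper subspaces. Hence all $d$ share a vanishing component, say $x$. This means $M_{x}=0$ and $\re\bar{M}_{y}M_{z}=0$.

We may assume $M_{z}\neq0$. Then $(0,0,1)$ lies in the span of $\re M$ and $\im M$, so $h_{z}^{ij}=0$ for all cross pairs. Both qubits of one pair, say $\{1,2\}$, therefore have $m_{z}=0$. By independence, $m_{1}\propto(1,\pm i,0)$ and $m_{2}\propto(1,\mp i,0)$. Thus $h^{12}\propto(1,-1,0)$, and Eq. (\ref{c1}) gives $M_{y}=0$. The code is spanned by $\Psi_{\pm}\otimes\Psi_{\pm}$.

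Return now to the physical frame. Up to local phases, exactly one of qubits $1$ and $2$ is flipped. The codewords become $\Phi_{\pm}\otimes\psi_{\pm}$, where $\psi_{\pm}$ are orthogonal and maximally entangled. Up to phases,
\begin{equation}
\sqrt{2}\,\psi_{\pm}=x_{\pm}\ket{00}+y_{\pm}\ket{01}-\bar{y}_{\pm}\ket{10}+\bar{x}_{\pm}\ket{11},\qquad|x_{\pm}|^{2}+|y_{\pm}|^{2}=1.
\end{equation}
For such a code, all conditions in Eq. (\ref{KL}) hold automatically except the one for $a_{3}^{\dagger}a_{4}$, which reads $y_{+}^{2}=y_{-}^{2}$. By a choice of sign and of local phases, $y_{+}=y_{-}$ is real and $x_{-}=\bar{x}_{+}$, with $\im x_{+}\geq0$. Orthogonality then reads $\im x_{+}=1/\sqrt{2}$. This is Family II, and all its members are good.

\emph{Case 2: each codeword involves exactly two Bell products.} After a common Clifford gate, the codewords are $b_{0}g_{0}+b_{1}g_{1}$ and $b_{2}g_{2}+b_{3}g_{3}$, with $b_{0}^{2}\neq b_{1}^{2}$ and $b_{2}^{2}\neq b_{3}^{2}$. By Eq. (\ref{Hp}), the conditions for pairings $1$ and $2$ are, respectively,
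\begin{gather}
h_{z}+\alpha\re\bar{b}_{0}b_{1}-\beta\re\bar{b}_{2}b_{3}=0,\label{p1}\\
h_{z}\left(|b_{0}|^{2}-|b_{2}|^{2}\right)=0,\qquad\alpha\bar{b}_{0}b_{2}+\beta\bar{b}_{1}b_{3}=0,\qquad\alpha b_{0}\bar{b}_{2}+\beta b_{1}\bar{b}_{3}=0.\label{p2}
\end{gather}
For pairing $3$, exchange $b_{2}$ and $b_{3}$ in Eq. (\ref{p2}).

Suppose that all $|b_{j}|$ are equal. Eq. (\ref{p2}) gives $\alpha^{2}=\beta^{2}$, that is, $h_{x}h_{y}=0$ for all cross pairs. Then $m_{x}m_{y}=0$ for both qubits of $\{1,2\}$ or of $\{3,4\}$. That pair has $|h_{z}|=1/4$ and $|\alpha|,|\beta|\leq1/4$. Both real parts in Eq. (\ref{p1}) have modulus below $1/2$, so that equation fails.

We may therefore assume $|b_{0}|\neq|b_{3}|$, exchanging qubits $3$ and $4$ if necessary. Then $m_{1z}m_{4z}=m_{2z}m_{3z}=0$. Call a qubit \emph{axial} if $m_{z}=0$. Suppose that the axial qubits are exactly $\{1,3\}$ or exactly $\{2,4\}$. In Eq. (\ref{p2}), the non-axial pair gives $|b_{0}|=|b_{2}|$, and the axial pair gives $b_{0}b_{2}=0$ or $b_{1}b_{3}=0$. The code is $\Span\{g_{1},g_{3}\}$ or $\Span\{g_{0},g_{2}\}$. It falls under Case 1 for pairing $2$.

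Otherwise, both qubits of $\{1,2\}$ or of $\{3,4\}$ are axial, say those of $\{1,2\}$. The strings $X_{1}X_{3}$ and $X_{2}X_{3}$ preserve the form of the code, and they let us take $m_{1}\propto m_{2}\propto(1,i,0)$. For $j=3,4$, the vector $h^{1j}\propto h^{2j}$ then satisfies the conditions of pairings $2$ and $3$ together. Since $b_{2}^{2}\neq b_{3}^{2}$, these give $\alpha b_{0}=\beta b_{1}=0$. As $(\alpha,\beta)\neq(0,0)$, we have $b_{0}b_{1}=0$. Applying $X_{3}X_{4}$ if needed, we take $b_{1}=0$. Then $\alpha=0$, which means $m_{j}\propto(1,i,0)$. All four $m_{i}$ are equal up to phases.

\subsection{Part 3: Equal damping axes}

Let all $m_{i}$ equal $m$, and let $\vec{n}$ be the Bloch vector of the ground state in this frame. The vectors $2\re m$, $2\im m$ and $\vec{n}$ are orthonormal, so $4|m_{\mu}|^{2}=1-n_{\mu}^{2}$. We write $H_{p}$ for $H_{p}(h)$ with $h_{\mu}=1-n_{\mu}^{2}$.

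Put $\zeta\df e^{2\pi i/3}$ and $f_{j}\df\sum_{p=1}^{3}\zeta^{jp}g_{p}/\sqrt{3}$. Let $\mathcal{S}\df\Span\{g_{0},f_{0}\}$ be the permutation-invariant part of $\cQ$. Eq. (\ref{Hp}) gives
\begin{equation}
K\df\sum_{p}\zeta^{p}H_{p}=\ket{f_{1}}\bra{d}+4\ket{f_{2}}\bra{f_{1}}+\ket{d}\bra{f_{2}},\qquad d\df\sqrt{3}(n_{y}^{2}-n_{x}^{2})g_{0}+(1-3n_{z}^{2})f_{0}.
\end{equation}
The operator $H\df\sum_{p}H_{p}$ preserves $\mathcal{S}$ and equals $-2$ on $\Span\{f_{1},f_{2}\}$. Moreover,
\begin{equation}
H_{1}e_{\mu}=2n_{\mu}^{2}e_{\mu},\qquad g_{0}\propto e_{x}-e_{y},\qquad f_{0}\propto2e_{z}-e_{x}-e_{y}.\label{emu}
\end{equation}
On $\mathcal{S}$, the expectation of $H$ is three times that of $H_{1}$, so it is nonnegative.

Choose an orthonormal basis $x_{0},x_{1}$ of $\mathcal{S}$ with $d=|d|x_{1}$, and put $x_{2}\df f_{1}$, $x_{3}\df f_{2}$. Then $K$ and $K^{\dagger}$ annihilate $x_{0}$, and $K$ permutes $x_{1},x_{2},x_{3}$ cyclically with weights $|d|,4,|d|$. Let $\omega=\sum\omega_{ij}x_{i}\otimes x_{j}$ be an antisymmetric unit vector in $\cC\otimes\cC$. Since $K$ compresses to a scalar $\lambda$ on $\cC$, and $\omega_{ij}=-\omega_{ji}$,
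\begin{equation}
|\lambda|^{2}=\bra{\omega}K\otimes K^{\dagger}\ket{\omega}=-|d|^{2}|\omega_{12}|^{2}-16|\omega_{23}|^{2}-|d|^{2}|\omega_{31}|^{2}.
\end{equation}
All terms must vanish.

If $d=0$, then $\omega_{23}=0$ shows that $\cC$ contains a nonzero vector of $\mathcal{S}$. Here all $n_{\mu}^{2}=1/3$, and $\mathcal{S}$ is the eigenspace of the largest eigenvalue $2$ of $H$. Since $H$ compresses to a scalar, $\cC=\mathcal{S}$.

If $d\neq0$, then $\omega_{12}=\omega_{23}=\omega_{31}=0$, so $x_{0}\in\cC$. The second codeword is orthogonal to $x_{0}$ and to $Hx_{0}$. If these two vectors spanned $\mathcal{S}$, that codeword would have expectation $-2$ for $H$, whereas $x_{0}$ has a nonnegative one. Hence $x_{0}$ is an eigenvector of $H$, and therefore of $H_{1}$. By Eq. (\ref{emu}), exactly two of the $n_{\mu}^{2}$ coincide. After a common Clifford gate, $n_{x}^{2}=n_{y}^{2}$ and $x_{0}\propto g_{0}$.

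In both cases, $n_{x}^{2}=n_{y}^{2}$ and $\cC=\Span\{g_{0},\sum_{p}c_{p}g_{p}\}$. The gates $X^{\otimes4}$ and $\operatorname{diag}(1,i)^{\otimes4}$ preserve this code, so we may take $\vec{n}=(\sin\theta/\sqrt{2},\sin\theta/\sqrt{2},\cos\theta)$ with $0\leq\theta\leq\pi/2$. Then $\alpha=0$, $h_{z}=\sin^{2}\theta$ and $\beta=2-\sin^{2}\theta$. By Eq. (\ref{Hp}), the code is good if and only if
\begin{equation}
\beta\re\bar{c}_{q}c_{r}=h_{z}\left(1-|c_{p}|^{2}\right)\qquad\text{for }\{p,q,r\}=\{1,2,3\}.
\end{equation}
This is Eq. (\ref{ck}). Summing it gives $|c_{1}+c_{2}+c_{3}|^{2}=1+2k\leq3$, so $\sin^{2}\theta\leq2/3$. Finally, applying $\operatorname{diag}(1,e^{-i\pi/4})$ and then $e^{i\theta Y/2}$ to each qubit brings $\vec{n}$ to the $z$ axis and the code to the form (\ref{famI}). The classification is complete.

\section{Computation of the double-damping loss}

We prove Eq. (\ref{bounds}). Throughout, $T$ is any recovery with $\ell_{0}=\ell_{1}=0$. For a $2\times2$ matrix, $\Vert M^{\circ}\Vert^{2}=\frac{1}{4}|M_{00}-M_{11}|^{2}+\frac{1}{2}|M_{01}|^{2}+\frac{1}{2}|M_{10}|^{2}$. If $\Pi B$ has rank one and singular value $\sigma$, Eq. (\ref{imb}) shows that the last term of Eq. (\ref{split}) is at least $\sigma^{2}/4$.

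\subsection{Family I}

We undo the rotation in Eq. (\ref{famI}). The codewords become $\ket{0_{L}}=g_{-}$ and $\ket{1_{L}}=\sum_{p}c_{p}g_{p}$, and the lowering operator becomes
\begin{equation}
\tilde{a}\df ua-wa^{\dagger}-\frac{s}{2}Z,\qquad u\df\cos^{2}\frac{\theta}{2},\quad w\df\sin^{2}\frac{\theta}{2},\quad s\df\sin\theta.
\end{equation}
We abbreviate $t\df s^{2}\leq2/3$, $r^{2}\df u^{2}+w^{2}=1-t/2$ and $\rho^{2}\df1+3t/2$. Then $k=t/r^{2}\leq1$ and $r^{-2}=1+k/2$. We fix the phase of $\ket{1_{L}}$ so that $\nu\df c_{1}+c_{2}+c_{3}>0$, and we put $\delta_{p}\df2c_{p}-\nu$. Eq. (\ref{ck}) gives
\begin{equation}
\nu^{2}=1+2k=\frac{\rho^{2}}{r^{2}},\qquad\sum_{p}\delta_{p}=-\nu,\qquad\sum_{p}|\delta_{p}|^{2}=3-2k,\qquad|\nu-c_{p}|^{2}=(1+k)(1-|c_{p}|^{2}).
\end{equation}
For $S=\{1,p+1\}$, define
\begin{equation}
J\df\sum_{i}\tilde{a}_{i},\qquad D_{p}\df\sum_{i\in S}\tilde{a}_{i}-\sum_{i\notin S}\tilde{a}_{i},\qquad E_{p}^{\pm}\df\frac{\tilde{a}_{S}\pm\tilde{a}_{S^{c}}}{\sqrt{2}}.
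\end{equation}
The double transpositions of the qubits fix both codewords. They split $\cH$ into a symmetric sector and three sectors of dimension three. The ranges of $U$, $JU$ and $E_{p}^{+}U$ lie in the symmetric sector. Those of $D_{p}U$ and $E_{p}^{-}U$ lie in sector $p$.

\emph{The errors $E_{p}^{-}$.} For sector $1$ we use the basis
\[
\tfrac{1}{2}(\ket{1000}+\ket{0100}-\ket{0010}-\ket{0001}),\quad\tfrac{1}{\sqrt{2}}(\ket{1100}-\ket{0011}),\quad\tfrac{1}{2}(\ket{1110}+\ket{1101}-\ket{1011}-\ket{0111}),
\]
and for the other sectors we permute the qubits. In these coordinates,
\begin{equation}
D_{p}\ket{0_{L}}=\sqrt{2}(-w,0,u),\qquad D_{p}\ket{1_{L}}=(\sqrt{2}u\delta_{p},\,2sc_{p},\,\sqrt{2}w\delta_{p}).
\end{equation}
Since the code is good, $U_{p}\df D_{p}U/(\sqrt{2}r)$ is an isometry. A unit vector $y$ orthogonal to its range is given by $\bar{y}=(\sqrt{2}suc_{p}/r^{2},\,-\delta_{p},\,\sqrt{2}swc_{p}/r^{2})$. On this sector, $J=\sqrt{2}(\ket{j_{-}}\bra{j_{0}}+\ket{j_{0}}\bra{j_{+}})$, with the orthonormal vectors
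\begin{equation}
j_{-}=\left(u,\tfrac{s}{\sqrt{2}},w\right),\qquad j_{0}=\left(-\tfrac{s}{\sqrt{2}},\cos\theta,\tfrac{s}{\sqrt{2}}\right),\qquad j_{+}=\left(w,-\tfrac{s}{\sqrt{2}},u\right).
\end{equation}
Thus $|\langle j_{-}|y\rangle|^{2}=t\nu^{2}/2$ and $|\langle j_{+}|y\rangle|^{2}=t|kc_{p}+\delta_{p}|^{2}/2$.

Put $\lambda\df\bra{y}J\ket{y}$. The matrix $U_{p}^{\dagger}JU_{p}$ has trace $-\lambda$ and squared Hilbert-Schmidt norm $4-|Jy|^{2}-|J^{\dagger}y|^{2}+|\lambda|^{2}$. The remainder $\Pi JU_{p}$ has rank at most one, with $\sigma^{2}=|J^{\dagger}y|^{2}-|\lambda|^{2}$. Eq. (\ref{split}) yields
\begin{equation}
\Vert(TJU_{p})^{\circ}\Vert^{2}\geq2-\frac{|Jy|^{2}}{2}-\frac{|J^{\dagger}y|^{2}}{4}=\frac{1}{2}+|\langle j_{-}|y\rangle|^{2}+\frac{1}{2}|\langle j_{+}|y\rangle|^{2}.
\end{equation}
Since $\tilde{a}^{2}=0$, we have $E_{p}^{-}=JD_{p}/(2\sqrt{2})$ and hence $E_{p}^{-}U=\frac{r}{2}JU_{p}$. Also $\sum_{p}|kc_{p}+\delta_{p}|^{2}=3(1-k^{2})$ and $r^{2}(1-k^{2})\geq r^{2}(1-k)=1-3t/2$. The three errors $E_{p}^{-}$ therefore lose at least
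\begin{equation}
\frac{3r^{2}}{8}+\frac{3t\rho^{2}}{8}+\frac{3tr^{2}(1-k^{2})}{16}\geq\frac{3}{8}+\frac{3t}{8}+\frac{9t^{2}}{32}.\label{B1}
\end{equation}

\emph{The errors $E_{p}^{+}$.} Let $W_{1}$ and $W_{3}$ be the normalized symmetric states with one and three excitations. Expanding $\tilde{a}_{i}\tilde{a}_{j}$ and using $uw=t/4$, we find
\begin{align}
E_{p}^{+}\ket{0_{L}}&=-\frac{\cos\theta}{\sqrt{2}}g_{p}+\frac{t}{2\sqrt{2}}g_{-}+\frac{s}{2}(wW_{1}-uW_{3}),\nonumber\\
E_{p}^{+}\ket{1_{L}}&=\frac{c_{p}}{\sqrt{2}}(\cos\theta\,g_{-}+r^{2}g_{0})+\frac{t}{2\sqrt{2}}\Big[c_{p}g_{p}-(\nu-c_{p})\sum_{q\neq p}g_{q}\Big]+\frac{s\delta_{p}}{2}(uW_{1}+wW_{3}),\label{Eplus}\\
J\ket{0_{L}}&=-\sqrt{2}(wW_{1}+uW_{3})-2sg_{0},\qquad J\ket{1_{L}}=\sqrt{2}\nu(uW_{1}-wW_{3}),\nonumber
\end{align}
where $q$ runs over $\{1,2,3\}$. The last isometry needed in Eq. (\ref{split}) is $U_{4}\df JU/(\sqrt{2}\rho)$. The two blocks in the symmetric sector are
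\begin{equation}
U^{\dagger}E_{p}^{+}U=\frac{1}{\sqrt{2}}\begin{pmatrix}\frac{t}{2}&c_{p}\cos\theta\\-\bar{c}_{p}\cos\theta&\frac{t}{2}-k(1-|c_{p}|^{2})\end{pmatrix},\qquad
U_{4}^{\dagger}E_{p}^{+}U=\frac{s}{2\rho}\begin{pmatrix}\cos\theta&\frac{t\nu}{2}-2c_{p}\\\frac{t\nu}{2}&\nu\delta_{p}\cos\theta\end{pmatrix}.
\end{equation}
Summed over $p$, the first block contributes
\begin{equation}
\frac{1-t}{2}+\frac{k^{2}}{8}\sum_{p}(1-|c_{p}|^{2})^{2}\geq\frac{1}{2}-\frac{t}{2}+\frac{t^{2}}{6}.\label{B2}
\end{equation}
Dropping its lower left entry, the second contributes at least
\begin{equation}
\frac{t(1-t)}{16}\left[\frac{3}{\rho^{2}}+(5-2k)\left(1+\frac{k}{2}\right)\right]+\frac{t}{2\rho^{2}}\sum_{p}\left|c_{p}-\frac{t\nu}{4}\right|^{2}\geq\frac{3t(1-t)}{8}+\frac{t}{16}.\label{B3}
\end{equation}
Here we used $\rho^{2}\leq2$ and $(5-2k)(1+k/2)\geq9/2$. We also used that the linear map $(c_{p})\mapsto(c_{p}-t\nu/4)$ has smallest singular value $1-3t/4\geq1/2$.

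For the remainder, choose a real unit vector $(\lambda_{p})$ with $\sum_{p}\lambda_{p}c_{p}=0$. Put $E\df\sum_{p}\lambda_{p}E_{p}^{+}$ and $\Lambda\df\sum_{p}\lambda_{p}$. By unitary mixing, the remainders of the $E_{p}^{+}$ lose at least as much as that of $E$. The vector $\sum_{p}\lambda_{p}g_{p}$ lies in the range of $\Pi$, so $|\Pi E\ket{0_{L}}|\geq\cos\theta/\sqrt{2}$. Furthermore,
\begin{align}
E\ket{1_{L}}&=\frac{t\nu}{2\sqrt{2}}\sum_{p}(\lambda_{p}-\Lambda)g_{p}-\frac{s\Lambda\nu}{2}(uW_{1}+wW_{3}),\\
|\Pi E\ket{1_{L}}|^{2}&=\frac{t^{2}\nu^{2}}{8}(1-2k\Lambda^{2})+\frac{t\Lambda^{2}\nu^{2}}{4}\cdot\frac{t^{3}}{2r^{2}\rho^{2}}\leq\frac{t^{2}\nu^{2}}{8}.
\end{align}
Since $\cos\theta\leq r$, we have $\nu\cos\theta\leq\rho\leq1+3t/4$. By Eq. (\ref{imb}), the remainder loses at least
\begin{equation}
\frac{1}{8}\max\left\{0,\cos\theta-\frac{t\nu}{2}\right\}^{2}\geq\frac{\cos^{2}\theta-t\nu\cos\theta}{8}\geq\frac{1}{8}-\frac{t}{4}-\frac{3t^{2}}{32}.\label{B4}
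\end{equation}
Adding Eqs. (\ref{B1}), (\ref{B2}), (\ref{B3}) and (\ref{B4}), we get
\begin{equation}
\ell_{2}\geq1+\frac{t}{16}-\frac{t^{2}}{48}\geq1+\frac{t}{24}.
\end{equation}

At $\theta=0$ we bound the three remainders separately. By Eq. (\ref{Eplus}), the vectors $\Pi E_{p}^{+}\ket{0_{L}}$ and $\Pi E_{p}^{+}\ket{1_{L}}$ have squared norms $(1-|c_{p}|^{2})/2$ and $|c_{p}|^{2}/2$. For $(c_{p})=(\cos\varphi,i\sin\varphi,0)$, this gives
\begin{equation}
\ell_{2}\geq\frac{3}{8}+\frac{1}{2}+\frac{1}{8}\sum_{p}\left(\sqrt{1-|c_{p}|^{2}}-|c_{p}|\right)^{2}=1+\frac{(\cos\varphi-\sin\varphi)^{2}}{4}.
\end{equation}

\subsection{Family II}

Let $a_{\pm}\df(a_{3}\pm a_{4})/\sqrt{2}$, $\xi\df\cos\tau\,\Phi_{+}+\sin\tau\,\Psi_{-}$ and $\xi'\df\cos\tau\,\Psi_{-}-\sin\tau\,\Phi_{+}$. The isometry $\sqrt{2}a_{1}U$ has range $\ket{01}\otimes\Span\{\xi,\Phi_{-}\}$, and $\sqrt{2}a_{2}U$ has range $\ket{10}\otimes\Span\{\xi,\Phi_{-}\}$. We have
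\begin{equation}
a_{+}\xi=\frac{\cos\tau}{\sqrt{2}}\Psi_{+},\quad a_{+}\Phi_{-}=-\frac{\Psi_{+}}{\sqrt{2}},\quad a_{-}\xi=\frac{\xi'-\sin\tau\,\Phi_{-}}{\sqrt{2}},\quad a_{-}\Phi_{-}=-\frac{\sin\tau\,\xi+\cos\tau\,\xi'}{\sqrt{2}}.
\end{equation}
On either range, $a_{-}$ has an inner block with loss $\frac{1}{2}\sin^{2}\tau$. Both $a_{+}$ and $a_{-}$ have rank-one remainders with $\sigma^{2}=\frac{1}{2}(1+\cos^{2}\tau)$. Each of the two ranges enters with weight $1/2$. By Eq. (\ref{split}), the four errors $a_{1}a_{\pm}$ and $a_{2}a_{\pm}$ lose at least
\begin{equation}
\frac{\sin^{2}\tau}{2}+\frac{1+\cos^{2}\tau}{4}=\frac{1}{2}+\frac{\sin^{2}\tau}{4}.
\end{equation}
For the other two errors we use Eq. (\ref{split}) with $U$ alone, so that $\Pi=I-UU^{\dagger}$. With $x\df(\cos\tau+i)/\sqrt{2}$,
\begin{equation}
U^{\dagger}a_{1}a_{2}U=\tfrac{1}{2}\operatorname{diag}(1,-1),\qquad U^{\dagger}a_{3}a_{4}U=\tfrac{1}{2}\operatorname{diag}(\bar{x}^{2},x^{2}).
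\end{equation}
These blocks lose $\frac{1}{4}$ and $\frac{1}{4}\cos^{2}\tau$, which brings the total to $1$. If both remainders had zero loss, the matrix $(a_{1}a_{2}U)^{\dagger}\Pi a_{3}a_{4}U$ would be scalar. Its upper right entry, however, is $|x|^{2}/4\neq0$. Hence $\ell_{2}>1$.

\section{The local optimization problem}

We prove Eqs. (\ref{local}) and (\ref{localmao}). Let $(U,T)\rightarrow(U_{\ast},T_{\ast})$ as in Section III D. The \emph{polar part} $B(B^{\dagger}B)^{-1/2}$ of an injective operator depends smoothly on $B$. Also, two isometries at a small distance $\epsilon$ differ by a unitary $e^{A}$ of the target space, with $A$ anti-Hermitian and $A=O(\epsilon)$.

\subsection{Part 1: Elimination of the recovery}

We have $TU=I\otimes\xi+O(\sqrt{\ell_{0}})$. Replacing $U$ by its polar part and rotating $T$, we can achieve $\ell_{0}=0$. The range $\cC$ of $U$ is unchanged, and $\sqrt{\ell_{1}}$ and $\ell_{2}$ change by $O(\sqrt{\ell_{0}})$. We may thus assume $TU=I\otimes e_{0}$.

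For any code near $\cC_{\ast}$ with encoding isometry $U$, put $U_{0}\df U$. Let $(U_{1},\dots,U_{4})$ be the polar part of the $16\times8$ matrix with blocks $(I-UU^{\dagger})a_{i}U$. Define $\hat{\cL}(\cC)$ by the last expression in Eq. (\ref{L}). This function does not depend on the logical basis, is invariant under equivalences, and equals $\cL$ on good codes.

Since $Ta_{i}U=I\otimes\xi_{i}+O(\sqrt{\ell_{1}})$, taking polar parts gives $TU_{i}=I\otimes e_{i}+O(\sqrt{\ell_{1}})$ with orthonormal $e_{0},\dots,e_{4}$. So there is an anti-Hermitian $A=O(\sqrt{\ell_{1}})$ with $ATU=0$ and $e^{A}TU_{i}=I\otimes e_{i}$. By Eq. (\ref{split}), $\ell_{2}(U,e^{A}T)\geq\hat{\cL}(\cC)$.

By Eq. (\ref{star}), $T_{\ast}$ minimizes $\ell_{2}(U_{\ast},\cdot)$ under the sole constraint $\ell_{0}=0$. At the limit, the derivative of $\ell_{2}$ therefore vanishes in every direction $A_{\ast}$ with $A_{\ast}T_{\ast}U_{\ast}=0$. All limiting directions of $A$ are of this kind. Hence the rotation $e^{A}$ changes $\ell_{2}$ by $o(\sqrt{\ell_{1}})$, and
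\begin{equation}
\ell_{2}(U,T)\geq\hat{\cL}(\cC)-o\left(\sqrt{\ell_{1}}\right).\label{C1}
\end{equation}

From now on, the encoding of a code with projector $P$ is taken to be the polar part of $PU_{\ast}$. In the same way, we obtain a basis of the range of $\Pi$ by projecting the basis $\bar{\chi},g_{-},y_{1},\dots,y_{4}$ and taking the polar part. Let $B$ collect the matrices of the $\Pi a_{S}U$ in these bases. It depends smoothly on the code.

The last term of $\hat{\cL}$ is $\mu(B)\df\min_{\mathcal{R}}Q_{\mathcal{R}}(B)$, where $Q_{\mathcal{R}}$ is a quadratic form that depends continuously on a channel $\mathcal{R}$. At the value $B_{\ast}$ belonging to $\cC_{\ast}$, Eq. (\ref{unique}) shows that the minimizing channel $\mathcal{R}_{\ast}$ is unique. By compactness, minimizers $\mathcal{R}$ at $B$ and $\mathcal{R}'$ at $B'$ tend to $\mathcal{R}_{\ast}$ as $B,B'\rightarrow B_{\ast}$. As in Danskin's theorem \cite{danskin}, $\mu(B)-\mu(B')$ lies between $Q_{\mathcal{R}}(B)-Q_{\mathcal{R}}(B')$ and $Q_{\mathcal{R}'}(B)-Q_{\mathcal{R}'}(B')$. Therefore,
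\begin{equation}
\mu(B)-\mu(B')=dQ_{\mathcal{R}_{\ast}}\big|_{B_{\ast}}(B-B')+o(|B-B'|).\label{strict}
\end{equation}
In other words, $\mu$ is strictly differentiable at $B_{\ast}$, and so is $\hat{\cL}$ at $\cC_{\ast}$. Eq. (\ref{localmao}) now follows from Eq. (\ref{C1}).

\subsection{Part 2: Coordinates near the optimal code}

Let $\cV(\cC)$ collect the left-hand sides of Eq. (\ref{KL}). We compute the kernel of its derivative at $\cC_{\ast}$. A tangent vector is a pair $(\delta_{0},\delta_{1})$ of variations of the codewords, both orthogonal to $\cC_{\ast}$. To first order, the parts with even excitation number affect only the conditions for $a_{i}^{\dagger}a_{j}$. The odd parts affect only those for $a_{i}$.

Describe an even vector $\psi$ by its amplitude $b$ on $\ket{1111}$ and by the symmetric, zero-diagonal matrix $\Gamma$ of its two-excitation amplitudes. Then $\bra{\psi}a_{i}^{\dagger}a_{j}\ket{\psi'}=(\bar{b}b'I+\Gamma^{\dagger}\Gamma')_{ij}$. In the qubit order $1,4,2,3$, the codeword $\chi$ has $\Gamma=\Omega/\sqrt{2}$, with the symmetric unitary
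\begin{equation}
\Omega\df\begin{pmatrix}0&\Xi\\\Xi&0\end{pmatrix},\qquad\Xi\df\frac{I+iX}{\sqrt{2}}.
\end{equation}
If $b_{j},\Gamma_{j}$ describe $\delta_{j}$, the linearized conditions are
\begin{equation}
b_{1}I+\Gamma_{0}^{\dagger}\Omega=0,\qquad\Omega^{\dagger}\Gamma_{1}+\Gamma_{1}^{\dagger}\Omega=2\re b_{0}\,I.
\end{equation}
Orthogonality to $\chi$ means $\Tr\Omega^{\dagger}\Gamma_{j}=0$. Hence $b_{1}=\re b_{0}=0$, $\Gamma_{0}=0$, and $\Omega^{\dagger}\Gamma_{1}$ is anti-Hermitian and traceless. Write $\Gamma_{1}=\left(\begin{smallmatrix}\alpha X&M\\M^{T}&\beta X\end{smallmatrix}\right)$. The off-diagonal blocks of $\Omega^{\dagger}\Gamma_{1}$ give $\beta\bar{\Xi}+\bar{\alpha}\Xi=0$, so $\alpha=\beta=0$. The block $\bar{\Xi}M$ is anti-Hermitian and traceless. The amplitudes on $\ket{0000}$ are fixed by orthogonality to $g_{0}$. Counting $\im b_{0}$, the even kernel has real dimension at most $4$.

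For the odd parts, let $p_{j},r_{j}\in\mathbb{C}^{4}$ list the one- and three-excitation amplitudes of $\delta_{j}$. They are indexed by the excited and the unexcited qubit, respectively. The linearized conditions are
\begin{equation}
p_{1}=-\Omega\bar{p}_{0},\qquad r_{1}=-\Omega\bar{r}_{0},\qquad p_{0}+\bar{r}_{0}=\Omega\bar{p}_{1}+\bar{\Omega}r_{1}.
\end{equation}
They imply $r_{0}=-\bar{p}_{0}$. The odd kernel thus has real dimension at most $8$.

Now consider, for small $\epsilon\in\mathbb{R}$ and $z\in\mathbb{C}^{4}$, the locally rotated codes
\begin{equation}
\cC(\epsilon,z)\df\exp\Big[\sum_{i}(z_{i}a_{i}^{\dagger}-\bar{z}_{i}a_{i})\Big]\,\cC_{\pi/4+\epsilon}.
\end{equation}
They detect all single-qubit operators, so the components of $\cV$ for $a_{i}$ vanish. The parity $Z^{\otimes4}$ sends $z$ to $-z$, so the other components are even in $z$. Hence $\cV=O(|z|^{2})$ on these codes, uniformly in $\epsilon$.

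The parameters $\epsilon$ and $z$ give $1+8$ independent directions in the kernel. The local phases generated by $N$, $a_{1}^{\dagger}a_{1}$ and $a_{2}^{\dagger}a_{2}$ give three more. Together they exhaust the kernel. Up to local phases, every nearby code therefore has smooth coordinates $(\epsilon,z,e)$, where $(\epsilon,z,0)$ is $\cC(\epsilon,z)$ and $\partial\cV/\partial e$ is injective at the origin. It follows that
\begin{equation}
|e|=O\left(|\cV|+|z|^{2}\right).\label{ebound}
\end{equation}

\subsection{Part 3: The local inequality}

Define the excitation imbalance $\Delta$ and the function $f$ by
\begin{equation}
\Delta\df\tfrac{1}{2}\left(\bra{0_{L}}N\ket{0_{L}}-\bra{1_{L}}N\ket{1_{L}}\right),\qquad f\df\hat{\cL}-\frac{\Delta}{2}.
\end{equation}
On good codes, $\Delta=0$ and $f=\cL$. Let $G$ be the compact group generated by the double transpositions, the phases $\exp[i\phi(Z_{1}+Z_{4}-Z_{2}-Z_{3})]$, the operator $Z_{1}Z_{4}$, and the swap of qubits $1$ and $4$ followed by $Z_{1}Z_{2}$. It contains the parity. Each element fixes $g_{0}$ and multiplies $\chi$ by a phase, so $f$ is $G$-invariant.

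We claim that $df=0$ at $\cC_{\ast}$. By averaging over $G$, it suffices to test invariant tangent vectors. The parity and the double transpositions force $\delta_{0},\delta_{1}\in\Span\{g_{-},g_{3},\bar{\chi}\}$. The last generator has eigenvalues $1,-1,-i$ on these three vectors and $i$ on $\chi$. Hence $\delta_{1}=0$ and $\delta_{0}\propto g_{-}$. An imaginary multiple of $g_{-}$ is tangent to a local phase, along which $f$ is constant. A real multiple is tangent to the family (\ref{bfam}). There, the computation in Eq. (\ref{Ey}) gives inner blocks with total loss $(b^{2}+b_{0}^{2})/2=1/2$, and $B=\sqrt{2}bB_{\ast}$. Since $\mu(B_{\ast})=1/2$, we find $\hat{\cL}=\frac{1}{2}+b^{2}$. Also $\Delta=2b^{2}-1$, so $f=1$ on this family. The claim follows.

By strict differentiability, $f(\epsilon,z,e)=f(\epsilon,z,0)+o(|e|)$. At $e=0$, parity shows that $B$ and the smooth part of $f$ are even in $z$. Eq. (\ref{strict}) then gives
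\begin{equation}
f(\epsilon,z,0)=f(\epsilon,0,0)+q(z)+o(|z|^{2})
\end{equation}
as $(\epsilon,z)\rightarrow0$, where $q$ is a real $G$-invariant quadratic form.

The symmetry $Z_{1}Z_{4}$ removes all terms of $q$ that couple $\{1,4\}$ to $\{2,3\}$. The continuous phases remove the remaining terms $z_{i}z_{j}$ and their conjugates. The last generator removes $z_{2}\bar{z}_{3}$. The double transpositions then remove $z_{1}\bar{z}_{4}$ and equalize the diagonal terms. Thus $q(z)=q_{0}|z|^{2}$, and Eq. (\ref{ebound}) yields
\begin{equation}
f(\epsilon,z,e)=\cL(\cC_{\pi/4+\epsilon})+q_{0}|z|^{2}+o\left(|z|^{2}+|\cV|\right).\label{fexp}
\end{equation}

The sign of $q_{0}$ is fixed by Family I. For $(c_{p})=(x-iy,\,x+iy,\,c_{3})$ with real $x,y,c_{3}$, Eq. (\ref{ck}) and the normalization read
\begin{equation}
x^{2}-y^{2}=k(x^{2}+y^{2}),\qquad2xc_{3}=k(x^{2}+y^{2}+c_{3}^{2}),\qquad2x^{2}+2y^{2}+c_{3}^{2}=1.
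\end{equation}
At $k=0$, the solution $x=y=1/2$, $c_{3}=0$ has an invertible Jacobian. It therefore continues smoothly in $k=O(\theta^{2})$. After the phases $\operatorname{diag}(1,e^{i\pi/4})^{\otimes4}$, this is a curve of good codes through $\cC_{\ast}$ with $|z|=\theta+O(\theta^{2})$, $\epsilon=O(\theta^{2})$ and $\cV=0$. Since $df=0$, we have $\cL(\cC_{\pi/4+\epsilon})=1+o(\theta^{2})$ on it. Comparing Eqs. (\ref{bounds}) and (\ref{fexp}) gives $q_{0}\geq1/24$.

Since $q_{0}>0$ and $\cL\geq1$, Eq. (\ref{fexp}) shows that, as $\cC\rightarrow\cC_{\ast}$,
\begin{equation}
\hat{\cL}(\cC)\geq1+\frac{\Delta}{2}-o(|\cV|).\label{C2}
\end{equation}

Finally, return to the sequence $(U,T)$ with $\ell_{0}=0$. Adjust its local phases and logical basis to the conventions above, and put $M_{k}\df Ta_{k}U$. Since $U^{\dagger}a_{k}^{\dagger}a_{l}U=M_{k}^{\dagger}M_{l}$, we have $\cV=O(\sqrt{\ell_{1}})$. For $i\geq1$, the norms $|M_{i}\ket{0}|$ and $|M_{i}\ket{1}|$ tend to $1/\sqrt{2}$. Eq. (\ref{imb}) and the Cauchy-Schwarz inequality give
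\begin{equation}
|\Delta|\leq\frac{1}{2}\sum_{i=1}^{4}\Big||M_{i}\ket{0}|^{2}-|M_{i}\ket{1}|^{2}\Big|\leq\left(\sqrt{2}+o(1)\right)\sum_{i=1}^{4}\Vert M_{i}^{\circ}\Vert\leq\left(2\sqrt{2}+o(1)\right)\sqrt{\ell_{1}}.
\end{equation}
Together with Eqs. (\ref{C1}) and (\ref{C2}), this proves Eq. (\ref{local}).

\end{document}
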